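\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{con}[equation]{Construction}
\newtheorem{notation}[equation]{Notation}

\newcommand{\Cob}{\mathsf{Cob}}
\newcommand{\Cobf}{\mathsf{Cobf}}
\newcommand{\Mfd}{\mathsf{Mfd}}
\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lp}[1]{\langle #1\rangle}

\begin{document}

\title[Free boundaries and scissors congruence]{Cobordisms with free boundary and scissors congruence of manifolds: an elementary comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Merling, Raptis and Semikina constructed a map from the looped classifying space of the oriented cobordism category with free boundaries to the scissors congruence $K$-theory of manifolds, and proved that it is an isomorphism on $\pi_0$. We give a short proof of their theorem by writing down the inverse. It uses only collars, embeddings in Euclidean space, and edge paths in a CW complex. The argument identifies both groups with the cut-and-paste group $SK^\partial_d$, and the comparison extends to manifolds with an arbitrary tangential structure.
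\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The cobordism category $\Cob_d$ of Galatius, Madsen, Tillmann and Weiss \cite{GMTW} records how oriented $d$-manifolds are glued along their boundaries. The cut-and-paste groups of Karras, Kreck, Neumann and Ossa \cite{KKNO} record what is left of a manifold when the gluing maps are forgotten. A cut-and-paste group $SK_d^\partial$ for manifolds with boundary was defined in \cite{HMMRS}, where it was realized as $K_0$ of a squares category in the sense of \cite{CKMZ}.

Merling, Raptis and Semikina \cite{MRS} connected the two subjects. They consider the category $\Cobf_d$ of cobordisms which may have \emph{free} boundary components, belonging neither to the source nor to the target, and they construct a map
\[
f_d\colon \Omega B\Cobf_d\longrightarrow K^\square(\Mfd^{\partial,d}_\Delta)
\]
to a topologized scissors congruence $K$-theory. Their main comparison result is the following \cite[Theorem 6.3 and Proposition 6.7]{MRS}.

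\begin{thm}\label{main}
The map $f_d$ is an isomorphism on $\pi_0$, and both groups of components are isomorphic to $SK_d^\partial$.
\end{thm}

The proof in \cite{MRS} computes the two groups separately. It places $B\Cobf_d$ in a fiber sequence using Steimle's additivity theorem \cite{Ste}, and identifies $\pi_1B\Cob_d$ with $SKK_d$. The image of the connecting map is found using the group completion theorem and the Pontryagin--Thom equivalence of \cite{GMTW}. The resulting group is then recognized by means of three exact sequences from \cite{KKNO}, the Kervaire semicharacteristic, and a splitting of $SK_d^\partial$ from \cite{HMMRS}.

In this paper we prove Theorem \ref{main} without any of these results, and without assuming a computation of $K_0^\square$. The point is that a cylinder $N\times I$ with one free end can be read both as a morphism $e\colon\varnothing\to N$ and as a morphism $c\colon N\to\varnothing$. For cobordisms $A\colon\varnothing\to N$ and $P\colon N\to\varnothing$, the identity
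\[
AP=(Ac)(ec)^{-1}(eP)
\]
in the fundamental groupoid is then an inclusion--exclusion formula, expressing $A\cup_NP$ in terms of $A$, $N\times I$ and $P$. Such a formula is all that is needed to define a homomorphism out of $K_0^\square$, and this homomorphism is inverse to $\pi_0(f_d)$.

Since no group has to be computed, the argument also works for spin structures, framings, maps to a background space, and any other tangential structure (Theorem \ref{theta}). We do not address the question, raised in \cite{MRS}, of whether $f_d$ is a weak equivalence.

\subsection{Related work}
The formal ingredients have clear precedents. Juer and Tillmann \cite[Proposition 3.2]{JT} showed that the fundamental group of a category is generated by the endomorphisms of any object which maps to and from all the others. B\"okstedt and Svane \cite{BS} used zigzags of morphisms to present $\pi_1B\Cob_d$ by closed manifolds and a four-term relation; the identity above is their relation with two of the four pieces replaced by cylinders with a free end. An abstract version of their result, credited to Stolz and Krause, appears in \cite[Appendix B]{HSV}. Raptis observed that cylinders reduce the $SKK$-relation to the $SK$-relation once boundaries are allowed; see the Scholium in \cite[Section 2]{HMMRS}.

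On the $K$-theory side, Lemmas \ref{square} and \ref{SK} and Proposition \ref{K} reprove, in the form we need, the known description of $K_0^\square$ from \cite[Theorem 3.1]{CKMZ} and \cite[Theorem 4.4]{HMMRS}; see \cite{HRS} and \cite[Section 3]{MRS} for the topologized version. The evaluation of $f_d$ on the loop of a single manifold is the same as in \cite[Section 6.2]{MRS}. Our contribution is to combine these ideas into a direct inverse, which replaces the computation of $\pi_1B\Cobf_d$ in \cite{MRS}.

\subsection{Outline}
Section \ref{sec:rec} recalls the definitions. Section \ref{sec:glue} relates the inclusion--exclusion formula to distinguished squares and to cutting and pasting. Section \ref{sec:proof} proves Theorem \ref{main}, and Section \ref{sec:theta} treats other tangential structures.

\section{Recollections on cobordisms and scissors congruence $K$-theory}\label{sec:rec}

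\begin{notation}
A \emph{manifold} is a compact oriented smooth $d$-manifold, possibly with boundary, unless we say otherwise. Diffeomorphisms and embeddings between manifolds preserve orientations. As in \cite{MRS}, in the categories below an orientation is recorded by a bundle map to the universal oriented vector bundle of rank $d$; the bundle maps inducing a given orientation form a contractible space. A \emph{family} is a bundle over $\Delta^1$. Paths and cobordisms are composed from left to right, and equations between paths hold in the fundamental groupoid.
\end{notation}

The realization of a multisimplicial set is a CW complex whose cells are products of simplices. Its fundamental groupoid on the set of vertices is therefore generated by the edges, with one relation for each triangle $\Delta^2$ and each square $\Delta^1\times\Delta^1$.

\subsection{The cobordism category with free boundary}
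We follow \cite[Section 4.1]{MRS}. An object of $\Cobf_d$ is a height $a\in\R$ together with a closed $(d-1)$-manifold $M$, neatly embedded in $\{a\}\times\R_+\times\R^\infty$, and an orientation of $\R\oplus TM$. Apart from formal identities, a morphism is a manifold $W\subset[a,b]\times\R_+\times\R^\infty$, with $a<b$, which is cylindrical near its boundary. This boundary consists of the source at height $a$, the target at height $b$, and the free boundary in $(a,b)\times\{0\}\times\R^\infty$. Composition is union. Bundles of such data over the simplices $\Delta^k$ make $\Cobf_d$ a simplicial category. Thus $B\Cobf_d$ has two kinds of edges: morphisms, and families of objects.

We use the existence and uniqueness of collars, and the following standard forms of Whitney's embedding and isotopy theorems (see \cite{Hir} and \cite[Section 2]{Gen}).
\begin{itemize}
\item[(E1)] Let $M_0$ and $M_1$ be disjoint unions of boundary components of a manifold $W$, oriented as incoming and outgoing boundary. They can be embedded as objects at any heights $a<b$, and any such embeddings extend to an embedding of $W$ as a morphism $M_0\to M_1$. The same holds for families.
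\item[(E2)] Two diffeomorphic morphisms $\varnothing_a\to\varnothing_b$ between empty objects are the ends of a family of morphisms.
\end{itemize}
The empty objects and empty morphisms form a copy of the poset $\R$, whose classifying space is contractible. We collapse this subcomplex of $B\Cobf_d$ and use it as the base point $\varnothing$.

\subsection{The squares $K$-theory of manifolds}
An embedding of manifolds $A\to B$ is an \emph{$SK$-embedding} if every component of $\partial A$ goes either onto a component of $\partial B$ or into the interior of $B$. In the squares category of \cite[Section 2]{MRS}, both the horizontal and the vertical maps are the $SK$-embeddings compatible with the chosen bundle maps. A commutative square
\begin{equation}\label{sq}
\begin{tikzcd}[sep=small]
A\ar[r,hook]\ar[d,hook]&B\ar[d,hook]\\
C\ar[r,hook]&D
\end{tikzcd}
\end{equation}
is \emph{distinguished} if it is a pushout of spaces. Let $Y$ be the realization of the trisimplicial set whose $(p,q,k)$-simplices are the $p\times q$ grids of distinguished squares of manifold bundles over $\Delta^k$. Then $K^\square(\Mfd^{\partial,d}_\Delta)$ is the loop space of $Y$ at the empty manifold, so that
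\[
K_0^\square(\Mfd^{\partial,d}_\Delta)=\pi_1(Y,\varnothing).
\]
The complex $Y$ has three kinds of edges: horizontal maps, vertical maps, and families of manifolds.

\subsection{The map from the cobordism category}
The map $f_d$ is obtained by looping a map $F\colon B\Cobf_d\to Y$, which is defined on the edgewise subdivision of the nerve \cite[Section 4.3]{MRS}. The vertices of the subdivision are the morphisms, and a composable triple $(U,W,V)$ is an edge from $W$ to $UWV$. The map $F$ sends this edge to the diagonal of the square
\begin{equation}\label{F}
\begin{tikzcd}[sep=small]
W\ar[r,hook]\ar[d,hook]&WV\ar[d,hook]\\
UW\ar[r,hook]&UWV,
\end{tikzcd}
\end{equation}
after cylinders have been attached to the source and target of each entry. We will only evaluate $F$ on morphisms between empty objects. In that case nothing is attached, formal identities become the empty manifold, and \eqref{F} applies as written.

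\section{Gluing invariants and cut-and-paste invariants}\label{sec:glue}

We write $W=A\cup_NP$ if the manifold $W$ is obtained by gluing manifolds $A$ and $P$ along a union $N$ of boundary components of each. In this situation $N\times I$ denotes a collar of $N$ in $P$.

\begin{defn}
Let $G$ be a group, not necessarily abelian. A \emph{gluing invariant} is a function $\chi$ from diffeomorphism classes of manifolds to $G$ such that $\chi(\varnothing)=1$ and
\begin{equation}\label{glue}
\chi(A\cup_NP)=\chi(A)\,\chi(N\times I)^{-1}\chi(P).
\end{equation}
\end{defn}

\begin{lemma}\label{square}
A gluing invariant satisfies $\chi(A)^{-1}\chi(B)=\chi(C)^{-1}\chi(D)$ for every distinguished square \eqref{sq}.
\end{lemma}

\begin{proof}
Regard all four manifolds as closed subsets of $D$. Let $P$ be the closure of $B\setminus A$, and let $N=P\setminus(B\setminus A)$. Since $A\subset B$ is an $SK$-embedding, $N$ is the union of those components of $\partial A$ which lie in the interior of $B$, and $B=A\cup_NP$. The square is a pushout, so $D\setminus C=B\setminus A$. The same reasoning therefore gives $D=C\cup_NP$, with the same $P$ and $N$. By \eqref{glue}, both sides equal $\chi(N\times I)^{-1}\chi(P)$.
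\end{proof}

The next lemma is needed only to identify the groups in Theorem \ref{main} with $SK_d^\partial$. Recall from \cite{HMMRS} that $SK^\partial_d$ is the abelian group generated by the diffeomorphism classes $[W]$ of manifolds, subject to
\[
[W\sqcup W']=[W]+[W']\qquad\text{and}\qquad[W\cup_\phi W']=[W\cup_\psi W'].
\]
Here $\phi,\psi\colon\Sigma\to\Sigma'$ are orientation-reversing diffeomorphisms between unions of boundary components $\Sigma\subset\partial W$ and $\Sigma'\subset\partial W'$.

\begin{lemma}\label{SK}
The function $W\mapsto[W]\in SK_d^\partial$ is a gluing invariant. Every gluing invariant $\chi$ induces a homomorphism $SK^\partial_d\to G$ with $[W]\mapsto\chi(W)$.
\end{lemma}

\begin{proof}
Given $A\cup_NP$, glue $A\sqcup(N\times[0,1])$ to $P\sqcup(N\times[1,2])$ along $N\sqcup(N\times\{1\})$. Gluing by the identity gives $(A\cup_NP)\sqcup(N\times[0,2])$. Interchanging the two copies of $N$ gives $A\sqcup P$ with collars attached. Hence $[A\cup_NP]+[N\times I]=[A]+[P]$. Also $[\varnothing]=0$.

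For a gluing invariant $\chi$, the case $N=\varnothing$ of \eqref{glue} reads $\chi(A\sqcup P)=\chi(A)\chi(P)$. In particular the values of $\chi$ commute. The second relation holds because the right side of \eqref{glue} does not involve the gluing map.
\end{proof}

\section{Comparing the two fundamental groups}\label{sec:proof}

We associate to each manifold a loop in $B\Cobf_d$ and a loop in $Y$, show that these loops generate the fundamental groups, and then match them.

\subsection{Loops in the cobordism category}

\begin{con}
Given a manifold $W$, use (E1) to embed it as a morphism $\varnothing_a\to\varnothing_b$, with all of its boundary free. Let $\lp W\in\pi_1B\Cobf_d$ be the class of this edge. Composing with empty morphisms enlarges $[a,b]$ without changing the class, and a family as in (E2) is a based homotopy between its ends. So $\lp W$ depends only on the diffeomorphism class of $W$, and $\lp\varnothing=1$.
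\end{con}

\begin{prop}\label{C}
The function $W\mapsto\lp W$ is a gluing invariant, and its values generate $\pi_1B\Cobf_d$.
\end{prop}

\begin{proof}
For each object $M$, use (E1) to embed the cylinder on $M$ as a morphism $e_M\colon\varnothing\to M$ and as a morphism $c_M\colon M\to\varnothing$, leaving the other end free in each case. Attaching collars does not change the diffeomorphism class of a manifold. So for every cobordism $W\colon M\to M'$ we have
\begin{equation}\label{caps}
e_MWc_{M'}=\lp W,\qquad e_Mc_M=\lp{M\times I}.
\end{equation}
Given $A\cup_NP$, embed the pieces as morphisms $A\colon\varnothing\to N$ and $P\colon N\to\varnothing$. Then
\[
\lp{A\cup_NP}=AP=(Ac_N)(e_Nc_N)^{-1}(e_NP)=\lp A\lp{N\times I}^{-1}\lp P,
\]
which is \eqref{glue}.

Next, for a family of objects $M_t$, (E1) provides a family of cylinders $U_t\colon\varnothing\to M_t$. The corresponding square shows that the edge $M_t$ equals $U_0^{-1}U_1$. Hence every loop is a product of cobordisms and their inverses. By \eqref{caps}, a cobordism $W\colon M\to M'$ satisfies
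\[
W=e_M^{-1}\,\lp W\lp{M'\times I}^{-1}\,e_{M'}.
\]
When we substitute this in a loop at $\varnothing$, the paths $e_M$ cancel in pairs, apart from the first and the last, which are constant.
\end{proof}

\subsection{Loops in the squares construction}

\begin{con}
For a vertex $W$ of $Y$, let $h_W$ and $v_W$ denote the map $\varnothing\to W$, regarded as a horizontal and as a vertical edge respectively. Set $\{W\}=h_Wv_W^{-1}\in\pi_1Y$.
\end{con}

\begin{prop}\label{K}
The class $\{W\}$ depends only on the diffeomorphism class of $W$, and these classes generate $\pi_1Y$. Every gluing invariant $\chi$ induces a homomorphism $\pi_1Y\to G$ with $\{W\}\mapsto\chi(W)$.
\end{prop}

\begin{proof}
Let $x$ be an edge from $A$ to $B$. The maps from $\varnothing$ provide $2$-cells which show that
\[
h_Ax=h_B\ \text{ if $x$ is horizontal or a family},\qquad
v_Ax=v_B\ \text{ if $x$ is vertical or a family}.
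\]
So $x$ equals either $h_A^{-1}h_B$ or $v_A^{-1}v_B=h_A^{-1}\{A\}\{B\}^{-1}h_B$. In a loop at $\varnothing$ the paths $h_A$ cancel, and hence the classes $\{W\}$ generate.

If $x$ is a family, both displayed equations hold, and so $\{A\}=\{B\}$. Both also hold if $x$ is a vertical isomorphism, since $h_A$, $h_B$, $\id_\varnothing$ and $x$ then form a distinguished square. Any diffeomorphism becomes an isomorphism in the squares category after a homotopy of the bundle map on its source, and such a homotopy is a family. This proves diffeomorphism invariance.

Given $\chi$, label each horizontal edge $A\to B$ by $\chi(A)^{-1}\chi(B)$, and label all other edges by $1$. Only three kinds of $2$-cells have horizontal edges, and the labels satisfy the relation given by each of them. For a triangle of horizontal maps, the product telescopes. For a distinguished square, the relation is Lemma \ref{square}. For a family of horizontal maps, the labels of the two ends agree because bundles over $\Delta^1$ are trivial. Multiplying labels along loops therefore defines a homomorphism $\pi_1Y\to G$. It sends $\{W\}$ to $\chi(\varnothing)^{-1}\chi(W)=\chi(W)$.
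\end{proof}

\subsection{The inverse of the comparison map}

\begin{proof}[Proof of Theorem \ref{main}]
Let $W$ be a cobordism between empty objects. In the edgewise subdivision, the edge $W$ becomes the edge $(\id,\id,W)$ followed by the reverse of the edge $(W,\id,\id)$. By \eqref{F}, these go to the diagonals of the degenerate squares
\[
\begin{tikzcd}[sep=small]
\varnothing\ar[r,hook]\ar[d,equal]&W\ar[d,equal]\\
\varnothing\ar[r,hook]&W
\end{tikzcd}
\qquad\text{and}\qquad
\begin{tikzcd}[sep=small]
\varnothing\ar[r,equal]\ar[d,hook]&\varnothing\ar[d,hook]\\
W\ar[r,equal]&W,
\end{tikzcd}
\]
that is, to $h_W$ and $v_W$. Thus $F_*\lp W=\{W\}$. By Proposition \ref{C}, $\lp{-}$ is a gluing invariant, so Proposition \ref{K} gives a homomorphism $r\colon\pi_1Y\to\pi_1B\Cobf_d$ with $r\{W\}=\lp W$. The classes $\lp W$ and $\{W\}$ generate the two groups, so $r$ is inverse to $F_*=\pi_0(f_d)$.

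Finally, Lemma \ref{SK} and Proposition \ref{K} give the outer homomorphisms in
\[
SK_d^\partial\longrightarrow\pi_1B\Cobf_d\xrightarrow{\ F_*\ }\pi_1Y\longrightarrow SK_d^\partial,
\qquad[W]\mapsto\lp W\mapsto\{W\}\mapsto[W].
\]
The first map is surjective and the composite is the identity, so all three maps are isomorphisms.
\end{proof}

\section{Other tangential structures}\label{sec:theta}

Let $\xi$ be a numerable vector bundle of rank $d$ over a space $X$. In the notation of \cite{MRS}, this is a tangential structure $\theta=(*,X,\xi)$ over a point, and a $\theta$-manifold is a compact smooth $d$-manifold $W$ with a bundle map $TW\to\xi$. Replacing the universal oriented bundle by $\xi$ in Section \ref{sec:rec} gives their map
\[
f(\theta)\colon\Omega B\Cobf(\theta)\longrightarrow K^\square(\Mfd^\theta_\Delta).
\]

\begin{thm}\label{theta}
For every $\theta=(*,X,\xi)$, the map $f(\theta)$ is an isomorphism on $\pi_0$.
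\end{thm}

\begin{proof}
Call two $\theta$-manifolds diffeomorphic if there is a diffeomorphism under which their bundle maps are homotopic. The ends of a family are then diffeomorphic, and every diffeomorphism is a family followed by an isomorphism, as before. The remaining geometric facts that we used concern collars and embeddings.

A $\theta$-structure on a cylinder is homotopic, relative to any one slice, to the cylindrical structure determined by that slice. Together with uniqueness of collars, this shows that the class of $N\times I$ in \eqref{glue} is well defined and is represented by the cylindrical structure. By homotopy extension, it also allows us to make a structure on $W=A\cup_NP$ cylindrical near $N$ and $\partial W$, and to do the same for a path of structures relative to cylindrical endpoints. So (E1) and (E2) remain valid, where the objects in (E1) carry the structure restricted from $W$.

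We take $e_M$ and $c_M$ to be $[-1,0]\times M$ and $[0,1]\times M$, both with the cylindrical structure given by $\R\oplus TM\to\xi$. Attaching them to a cobordism $W$ does not change its class. Indeed, the inclusion of $W$ into the enlarged manifold is isotopic through embeddings to a diffeomorphism, and pulling back the structure along this isotopy gives the required homotopy.

The proofs of Lemma \ref{square}, of Propositions \ref{C} and \ref{K}, and of the first assertion of Theorem \ref{main} now apply word for word.
\end{proof}

\begin{thebibliography}{HMMRS22}

\bibitem[BS14]{BS}
M.~B\"okstedt and A.~M. Svane, \emph{A geometric interpretation of the homotopy groups of the cobordism category}, Algebr. Geom. Topol. \textbf{14} (2014), 1649--1676.

\bibitem[CKMZ23]{CKMZ}
J.~Campbell, J.~Kuijper, M.~Merling, and I.~Zakharevich, \emph{Algebraic $K$-theory for squares categories}, arXiv:2310.02852.

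\bibitem[Gen12]{Gen}
J.~Genauer, \emph{Cobordism categories of manifolds with corners}, Trans. Amer. Math. Soc. \textbf{364} (2012), 519--550.

\bibitem[GMTW09]{GMTW}
S.~Galatius, I.~Madsen, U.~Tillmann, and M.~Weiss, \emph{The homotopy type of the cobordism category}, Acta Math. \textbf{202} (2009), 195--239.

\bibitem[Hir76]{Hir}
M.~W. Hirsch, \emph{Differential topology}, Graduate Texts in Mathematics 33, Springer, 1976.

\bibitem[HMMRS22]{HMMRS}
R.~S. Hoekzema, M.~Merling, L.~Murray, C.~Rovi, and J.~Semikina, \emph{Cut and paste invariants of manifolds via algebraic $K$-theory}, Topology Appl. \textbf{316} (2022); arXiv:2001.00176.

\bibitem[HRS25]{HRS}
R.~S. Hoekzema, C.~Rovi, and J.~Semikina, \emph{A $K$-theory spectrum for cobordism cut and paste groups}, Algebr. Geom. Topol. \textbf{25} (2025), 3287--3314.

\bibitem[HSV25]{HSV}
R.~S. Hoekzema, L.~Stehouwer, and S.~Vesel\'a, \emph{SKK groups of manifolds and non-unitary invertible TQFTs}, arXiv:2504.07917.

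\bibitem[JT13]{JT}
R.~Juer and U.~Tillmann, \emph{Localisations of cobordism categories and invertible TFTs in dimension two}, Homology Homotopy Appl. \textbf{15} (2013); arXiv:1307.6886.

\bibitem[KKNO73]{KKNO}
U.~Karras, M.~Kreck, W.~D. Neumann, and E.~Ossa, \emph{Cutting and pasting of manifolds; $SK$-groups}, Publish or Perish, 1973.

\bibitem[MRS25]{MRS}
M.~Merling, G.~Raptis, and J.~Semikina, \emph{Parametrized scissors congruence $K$-theory of manifolds and cobordism categories}, arXiv:2504.01810.

\bibitem[Ste21]{Ste}
W.~Steimle, \emph{An additivity theorem for cobordism categories}, Algebr. Geom. Topol. \textbf{21} (2021), 601--646.

\end{thebibliography}

\end{document}
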